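\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\C{{\bf C}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\F{{\bf F}}
\def\E{{\cal E}}\def\S{{\cal S}}
\def\hb{\hfill\vrule height0.18cm width0.14cm}

\title{The existence of a non-hyperbolic closed characteristic on every star-shaped hypersurface with finitely many closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We show that a compact star-shaped hypersurface in $\R^{2n}$, $n\ge2$, whose closed characteristics are all hyperbolic carries infinitely many of them, and that their number grows at least like the prime numbers. For odd $n$ this settles the case left open by C. Viterbo in 1989. We also show, without any non-degeneracy assumption, that one homologically visible closed characteristic of non-positive mean index forces infinitely many.}
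\end{abstract}

\section{Introduction}

Let $\Sigma\subset\R^{2n}$, $n\ge 2$, be a smooth compact hypersurface which is strictly star-shaped with respect to the origin. P. Rabinowitz \cite{Rab} proved in 1978 that $\Sigma$ carries a closed characteristic. An irrational ellipsoid carries exactly $n$ prime ones, all elliptic and of positive mean index. It is a basic question how closely an arbitrary $\Sigma$ with finitely many prime closed characteristics must resemble this example. Much is known for $n=2$, cf. \cite{CHHL}, and for dynamically convex $\Sigma$, cf. \cite{CGG1}. Very little is known for $n\ge3$ if no condition is put on the indices.

In 1989, C. Viterbo \cite{Vit} proved for {\it even} $n$ that $\Sigma$ carries either a non-hyperbolic closed characteristic or infinitely many prime ones. He used a resonance identity and the Morse inequalities, and for odd $n$ these give no contradiction. For example, if $n=3$ they are satisfied by three hyperbolic orbits with Conley--Zehnder indices $1,2,2$. The alternative was proved for convex $\Sigma$ by Y. Long \cite{Lon1} in 1998. For dynamically convex $\Sigma$ it follows from \cite{CGGM}. To our knowledge, the general case with $n$ odd has remained open. Our first result settles it, and adds a growth rate for every $n$.

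\medskip
{\bf Theorem 1.1.} {\it Suppose all closed characteristics on $\Sigma$ are hyperbolic, and put $\rho=\max_{x\in\Sigma}|x|$. Then for every prime number $p>n$ there is a prime closed characteristic with Conley--Zehnder index $p$ or $2p$ and with action at most $\pi\rho^2(p/n+1)$. In particular, the number ${\cal N}(T)$ of prime closed characteristics with action at most $T$ satisfies}
$$\liminf_{T\to\infty}\ {\cal N}(T)\,\frac{\log T}{T}\ \ge\ \frac{n}{\pi\rho^2}.$$

The second question concerns the sign of the mean index. The multiplicity theorems of \cite{GGM}, \cite{DLLW} and \cite{Liu} assume that no mean index vanishes. In 2026, E. \c{C}ineli, V. Ginzburg and B. G\"urel \cite[Theorem B]{CGG2} showed that an orbit of {\it negative} mean index forces infinitely many orbits, provided that the {\it whole flow is non-degenerate}. For symmetric hypersurfaces in $\R^4$ see also \cite{LLX}. We remove the non-degeneracy assumption and include mean index zero.

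\medskip
{\bf Theorem 1.2.} {\it If $\Sigma$ carries a homologically visible closed characteristic of mean index $\le0$, then it carries infinitely many prime closed characteristics.}
\medskip

Visibility means that the rational critical module does not vanish, cf. Definition 4.1. Every non-degenerate prime closed characteristic is visible. Nothing is assumed about the other orbits.

By \cite{DLLW}, the following statement holds under the additional hypothesis that all mean indices are non-zero. Theorem 1.2 makes that hypothesis superfluous.

\medskip
{\bf Corollary 1.3.} {\it Suppose all closed characteristics on $\Sigma$ are non-degenerate, and no good one has index $0$ ($n$ even), respectively index $0$ or $\pm1$ ($n$ odd). Then there are at least $n$ prime closed characteristics.}
\medskip

Our argument resembles Section 10 of the paper \cite{BaL} by V. Bangert and Y. Long on Finsler $2$-spheres. There the iterates of one closed geodesic create a surplus of homology in a fixed degree. The circle action makes the connecting homomorphisms vanish, so that the homology of the level sets is additive and the surplus cannot be destroyed. Their vanishing argument is tied to index one. We obtain vanishing in arbitrary degrees by working modulo a prime $p$ and using the fixed points of $\Z_p\subset S^1$.

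Two ideas are borrowed. The use of prime indices in Theorem 1.1 follows N. Hingston's work \cite{Hin} on hyperbolic closed geodesics. Playing the Smith inequality against a bound on the life span of homology classes is due to E. Shelukhin \cite{She}, and for Reeb flows to \cite{CGG1} and \cite{CGG2}. We do not use Floer theory. We also do not decide whether every $\Sigma$ has a second closed characteristic.

\section{Outline of the proof}

Identify $\R^{2n}$ with $\C^n$, and let $H$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sigma$. A {\it closed characteristic} of period $\tau>0$ is a solution $y:\R/\tau\Z\to\Sigma$ of $\dot y=i\nabla H(y)$, taken up to translation of the parameter. Its action equals $\tau$. We have $y=x^m$ for a unique prime $x$, and $m$ is the {\it multiplicity} of $y$.

Let $P_y\in{\rm Sp}(2n-2)$ be the linearized Poincar\'e map and $\nu(y)=\dim\ker(P_y-I)$. Let $\mu(y)$ be the lower semi-continuous Conley--Zehnder index, computed in a trivialization of the contact structure over a disk. The mean index is $\Delta(y)=\lim_{m\to\infty}\mu(y^m)/m$. By \cite[Theorem 10.1.2]{Lon2},
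\begin{equation}\label{band}
\Delta(y)-(n-1)\le\mu(y)\le\mu(y)+\nu(y)\le\Delta(y)+(n-1).
\end{equation}
We call $x^m$ {\it good} if $\mu(x^m)-\mu(x)$ is even. We call $y$ {\it hyperbolic} if $P_y$ has no eigenvalue of modulus one. In that case
\begin{equation}\label{lin}
\nu(y^m)=0,\qquad \mu(y^m)=m\,\mu(y)\qquad\mbox{for all }m\ge1 .
\end{equation}

In Sect. 3 we realize the closed characteristics as the critical orbits of an $S^1$-invariant function on a finite-dimensional sphere. Sects. 4 and 5 describe its critical modules and the fixed point sets of its level sets.

In Sect. 6 we use (\ref{lin}) to sort the handles by index. We then find a non-zero class of degree $p$ or $2p$ which is annihilated by a power of the Euler class $u$. Orbits of multiplicity divisible by $p$ cannot produce such a class, and this gives Theorem 1.1.

In Sect. 7 we assume that there are finitely many prime orbits. We show that the mod $p$ equivariant cohomology of the level sets is additive on an action interval of length proportional to $p$. An orbit with $\Delta\le0$ would create a surplus there, and this gives Theorem 1.2.

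\medskip
Contents
\begin{itemize}
\item[1.] Introduction
\item[2.] Outline of the proof
\item[3.] Level sets of the reduced action functional
\item[4.] Critical modules of iterated closed characteristics
\item[5.] Fixed point sets and Borel cohomology
\item[6.] The case of hyperbolic closed characteristics
\item[7.] The case of a non-positive mean index
\end{itemize}

We write $\S$ for the set of periods, and call $t>0$ {\it regular} if $t\notin\S$. The set $\S$ is bounded away from $0$. Both in Sect. 6 and in Sect. 7, only finitely many closed characteristics have period below any given bound, and we assume this throughout. The integer part of a real number is denoted by $[\,\cdot\,]$, and the unit sphere of a Euclidean space $V$ by $S(V)$.

\section{Level sets of the reduced action functional}

The function $H$ is smooth away from $0$, and $\nabla H$ has a Lipschitz constant $\ell$. With $h=\rho^{-2}$ and $h'=\ell/2$ we have $h|x|^2\le H(x)\le h'|x|^2$.

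Let $\E=H^{1/2}(\R/\Z,\C^n)$, with $S^1=\R/\Z$ acting by translation. Write $x=\sum x_ke^{2\pi iks}$, and let $\E_I$ be the closed span of the modes $k\in I$. For a continuous function $f\ge0$ on $\R/\Z$ put
$$a(x)=\pi\sum_k k|x_k|^2,\qquad \Phi_f(x)=a(x)-\int_0^1f(s)H(x(s))\,ds .$$
The critical points of $\Phi_f$ are the $1$-periodic solutions of $\dot x=f\,i\nabla H(x)$. So if $\int f$ is regular, then $0$ is the only critical point.

Call an integer $N\ge0$ {\it admissible} for $f$ if $2\pi(N+1)>\ell\max f$. Then $\Phi_f$ is uniformly concave along $\E_{<-N}$ and uniformly convex along $\E_{>N}$. Put $E=\E_{[-N,N]}$, of dimension $2d$ with $d=n(2N+1)$. Define
$$G_f(x)=\max_{w\in\E_{<-N}}\Phi_f(x+w)\quad(x\in\E_{\ge-N}),\qquad
\Psi_f(z)=\min_{w\in\E_{>N}}G_f(z+w)\quad(z\in E).$$
This is the saddle point reduction of \cite{AmZ}, \cite{CoZ}. The extrema are attained at unique points, which depend continuously on the data. The function $\Psi_f$ is of class $C^1$, is $2$-homogeneous, and decreases when $f$ increases. Its critical points correspond to those of $\Phi_f$. It is smooth near its non-zero critical points, because the corresponding loops avoid the origin.

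We set
$$X_f=\{z\in S(E)\mid\Psi_f(z)<0\},\qquad Z_f=\{G_f<0\}\subset\E_{\ge-N}.$$
The projection $Z_f\to\{\Psi_f<0\}$ has convex fibers and a continuous section. So it induces a homotopy equivalence $Z_f\to X_f$, which commutes with the inclusions for $f\le f'$.

For a constant $f=t$ we write $\Psi_t$ and $X_t$, or $X_t^N$ if $N$ has to be recorded. These sets are $S^1$-invariant and contain the constant loops of $S(E)$. We use one of these as base point.

\medskip
{\bf Degree convention.} {\it Cohomological degrees are shifted by $d-1$. Thus $H^j$ denotes the cohomology group of true degree $j+d-1$.}

\medskip
{\bf Lemma 3.1.} {\it The reduced cohomology $\tilde H^*(X^N_t)$ does not depend on the admissible integer $N$.}

{\bf Proof.} Let $N'>N$ and $W=\E_{[-N',-N-1]}$, so that $\dim W=d'-d$. Primes refer to $N'$. For $x\in\E_{\ge-N}$, the function $G'_t(x+\cdot)$ is uniformly concave on $W$. It attains its maximum $G_t(x)$ at a point $w(x)$. Hence $Z_t'$ is contained in
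$$U=\{x+w\mid G_t(x)<0\ \mbox{ or }\ w\ne w(x)\}.$$
Dilating $w-w(x)$ by a factor $\ge1$ preserves $Z'_t$ and $U$, and a large factor moves any given compact subset of $U$ into $Z'_t$. So $Z'_t\subset U$ is a weak homotopy equivalence. The pair $(\E_{\ge-N'},U)$ is homeomorphic to $(\E_{\ge-N},Z_t)\times(W,W\setminus\{0\})$, and the K\"unneth formula applies. \hb
\medskip

Now fix $T>0$ and an $N$ admissible for $T$. For $z\in S(E)$ the derivative $\partial_t\Psi_t(z)$ is negative. Let $\Theta(z)$ be the infimum of all $t\in(0,T]$ with $\Psi_t(z)<0$, and let $\Theta(z)=T$ if there is no such $t$. Then $X_t=\{\Theta<t\}$ for $0<t\le T$.

By the implicit function theorem, $\Theta$ is an $S^1$-invariant $C^1$-function on $\{0<\Theta<T\}$. Euler's identity shows that $z$ is critical for $\Theta$ if and only if it is critical for $\Psi_{\Theta(z)}$. Therefore the critical orbits of $\Theta$ at level $\tau$ correspond to the closed characteristics of period $\tau$, and $\Theta$ is smooth near them. Enlarging $T$ slightly, we may apply all this to the level $T$ as well.

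\medskip
{\bf Lemma 3.2.} {\it Put $A=S(\E_{[-N,0]})$.

(i) If $k\ge0$ and $ht>\pi k$, then $S(\E_{[-N,k]})\subset X_t$.

(ii) For small $t>0$ the inclusion $A\subset X_t$ is an $S^1$-homotopy equivalence.}

{\bf Proof.} Put $B_c=\{z\in S(E)\mid a(z)<c\|z\|_{L^2}^2\}$. Comparison with quadratic Hamiltonians gives $B_{ht}\subset X_t\subset B_{h't}$, and (i) follows.

For $0<c<\pi$ the set $B_c$ retracts equivariantly onto $A$. With $t_2=th'/h$ we have
$$X_t\subset B_{h't}\subset X_{t_2}\subset B_{h't_2}.$$
If $t_2<\min\S$ and $h't_2<\pi$, then both $X_t\subset X_{t_2}$ and $B_{h't}\subset B_{h't_2}$ are $S^1$-homotopy equivalences. Hence so are all three inclusions. \hb
\medskip

The next lemma is a finite-dimensional counterpart of the bound on the length of bars in symplectic homology from \cite{GiS}. Its proof uses a test loop, in the spirit of the linking argument in \cite{HoZ}.

\medskip
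{\bf Lemma 3.3.} {\it There is a constant $C_0$, depending only on $\Sigma$, with the following property. If $t$ and $t'\ge t+C_0$ are regular and $N$ is large, then the inclusion $X_t\subset X_{t'}$ is null-homotopic.}

{\bf Proof.} Choose continuous functions $\chi_1,\chi_2\ge0$ with integral $1$, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively, such that $\chi_2\ge1$ on an open interval $I$. Choose a smooth loop $v$ supported in $I$ with $a(v)>0$. Put
$$C_0=\frac{\|\dot v\|_{L^2}^2}{2h\,a(v)},\qquad f=t\chi_1,\qquad f'=t\chi_1+(t'-t)\chi_2 .$$

For $0\le\sigma\le1$ consider $f_\sigma=(1-\sigma)t+\sigma f$ and $f'_\sigma=(1-\sigma)t'+\sigma f'$, and let $N$ be admissible for all of them. We have $f_\sigma\le f'_\sigma$, and the integrals are the regular values $t$ and $t'$. By homogeneity, $0$ is therefore a regular value of $\Psi_{f_\sigma}$ and of $\Psi_{f'_\sigma}$ on $S(E)$. So the sets $X_{f_\sigma}$ and $X_{f'_\sigma}$ form two trivial bundles over $[0,1]$, the first contained in the second. It thus suffices to show that $Z_f\subset Z_{f'}$ is null-homotopic.

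Let $x\in\E$, $r\ge0$ and $x'=x+rv$. Then
$$a(x')=a(x)+r\int_I\langle x',-i\dot v\rangle\,ds-r^2a(v)\le a(x)-\frac{r^2}{2}a(v)+hC_0\int_I|x'|^2ds .$$
The last term is at most $(t'-t)\int\chi_2H(x')$, and $x'=x$ on the support of $\chi_1$. Hence
$$\Phi_{f'}(x+rv)\le\Phi_f(x)-\frac{r^2}2a(v).$$
Let $\bar v$ be the projection of $v$ to $\E_{\ge-N}$. Maximizing over $\E_{<-N}$ gives
$$G_{f'}(x+r\bar v)\le G_f(x)-\frac{r^2}2a(v)\qquad\mbox{for }x\in\E_{\ge-N}.$$
Since $G_f$ is homogeneous and $G_f(0)=0$, the homotopy $(1-r)x+r\bar v$, $0\le r\le1$, contracts $Z_f$ inside $Z_{f'}$. \hb

\section{Critical modules of iterated closed characteristics}

Let $y$ have period $\tau$ and multiplicity $m$. Its critical orbit $O_y$ is isomorphic to $S^1/\Z_m$. At a point of $O_y$, the Hessian of $\Theta$ is a positive multiple of that of $\Psi_\tau$, restricted to the tangent space of $S(E)$.

By \cite[Theorem 6.1.1]{Lon2}, the Hessian of $\Psi_\tau$ on $E$ has index $d+i_1$ and nullity $\nu_1$. Here $(i_1,\nu_1)$ is the Maslov-type index pair of the linearized flow in $\R^{2n}$. This flow splits into the identity on the span of $y$ and $\dot y$, and the linearized flow on the contact structure. So $i_1=\mu(y)-1$ and $\nu_1=\nu(y)+2$. The radial direction and the direction of $O_y$ lie in the kernel. Hence, on a slice to $O_y$ in $S(E)$,
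\begin{equation}\label{ind}
\Theta\ \mbox{ has Morse index }\ d-1+\mu(y)\ \mbox{ and nullity }\ \nu(y).
\end{equation}

Let $\phi_q(x)(s)=x(qs)$. It maps $\E$ onto the fixed point set of $\Z_q\subset S^1$, and $\Phi_t\circ\phi_q=q\,\Phi_{t/q}$. If $N$ is admissible for $t$, then $[N/q]$ is admissible for $t/q$. By uniqueness, the saddle point over a $\Z_q$-invariant $z$ is $\Z_q$-invariant. Therefore
\begin{equation}\label{fix}
(X^N_t)^{\Z_q}=\phi_q\big(X^{[N/q]}_{t/q}\big),\qquad \Theta\circ\phi_q=q\,\Theta .
\end{equation}

{\bf Definition 4.1.} {\it The critical module of $y$ over a field $\F$ is
$$C^*(y;\F)=H^*(X_\tau\cup O_y,X_\tau;\F).$$
We call $y$ homologically visible if $C^*(y;\Q)\neq0$.}

\medskip
{\bf Proposition 4.2.} {\it (i) Let $t<t'$ be regular, with exactly one period $\tau$ between them. Then $H^*(X_{t'},X_t;\F)$ is the direct sum of the modules $C^*(y;\F)$ with $y$ of period $\tau$. The same decomposition holds in $S^1$-equivariant cohomology.

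(ii) $C^j(y;\F)=0$ unless $\Delta(y)-n+1\le j\le\Delta(y)+n$.

(iii) For each prime $x$, the dimension of $C^*(x^m;\F)$ is bounded independently of $m$ and $\F$.

(iv) If $y$ is visible, there is an integer $D\ge1$ such that $C^*(y^l;\F)\ne0$ for all $l\equiv1\pmod D$ and all $\F$.}

{\bf Proof.} This is the theory of Gromoll and Meyer \cite{GrM1}, \cite{GrM2}, in the form given in \cite[Section 3]{BaL}. We indicate why it applies here.

Part (i) follows from the equivariant deformation lemma and excision, cf. \cite{Cha}.

A tubular neighborhood of $O_y$ is the mapping torus of the generator of $\Z_m$ acting on a slice. By the splitting lemma, the critical groups of the slice are those of a $\Z_m$-invariant characteristic manifold of dimension $\nu(y)$, shifted by the index (\ref{ind}). They are finitely generated over $\Z$. Enlarging $N$ only adds non-degenerate complex directions, so the critical modules do not depend on $N$. By the Wang sequence, $C^*(y;\F)$ is supported in the degrees from $\mu(y)$ to $\mu(y)+\nu(y)+1$. Its dimension is at most twice that of the critical groups of the slice. With (\ref{band}) this gives (ii).

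Suppose $\nu(y^l)=\nu(y)$. The gradient of $\Theta$ is tangent to the fixed point set of $\Z_l$. So by (\ref{fix}) and \cite[Lemma 7]{GrM1}, the map $\phi_l$ carries a characteristic manifold at $y$ onto one at $y^l$. It intertwines the generators of $\Z_m$ and $\Z_{ml}$. Since $P_x$ has finitely many eigenvalues, only finitely many characteristic germs occur among the $x^m$, up to scaling. This gives (iii).

For (iv), let $D$ be an even common multiple of the orders of those eigenvalues of $P_y$ which are roots of unity. Let $l\equiv1\pmod D$, so that $l$ is odd and $\nu(y^l)=\nu(y)$. Consider the complement of the $\Z_l$-fixed part in the negative space at $y^l$. The generator of $\Z_{ml}$ has no eigenvalue $-1$ there, so it preserves the orientation of this complement. Hence the rational critical groups of the two slices have isomorphic invariant parts, and $C^*(y^l;\Q)\ne0$. The universal coefficient theorem extends this to every $\F$. \hb

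\section{Fixed point sets and Borel cohomology}

From now on the coefficient field is $\F_p$, where $p$ is an odd prime. Borel cohomology $H^*_{S^1}$ is a module over $H^*(BS^1)=\F_p[u]$, with $\deg u=2$. ``Torsion'', ``free'' and ``rank'' refer to this ring.

The pairs $(X,Y)$ below consist of open invariant subsets of a sphere, of a base point, or of finite $S^1$-CW complexes. They have finite-dimensional ordinary cohomology. We need the following standard facts, cf. \cite[Chapter III]{tDi}.

\medskip
{\bf Lemma 5.1.} {\it (i) The map $u:H^j_{S^1}(X,Y)\to H^{j+2}_{S^1}(X,Y)$ is injective if $H^{j+1}(X,Y)=0$, and surjective if $H^{j+2}(X,Y)=0$. The lowest non-zero degrees of $H^*_{S^1}(X,Y)$ and $H^*(X,Y)$ agree.

(ii) The module $H^*_{S^1}(X,Y)$ is finitely generated. If it has rank $r$ and $e$ cyclic torsion summands, then $\dim H^*(X,Y)=r+2e$.

(iii) The restriction $H^*_{S^1}(X,Y)\to H^*_{\Z_p}(X,Y)$ is injective. The further restriction
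$$H^*_{\Z_p}(X,Y)\to H^*(X^{\Z_p},Y^{\Z_p})\otimes H^*(B\Z_p)$$
becomes an isomorphism after inverting $u$. Moreover, $r=\dim H^*(X^{\Z_p},Y^{\Z_p})$.}

{\bf Proof.} Parts (i) and (ii) follow from the Gysin sequence
$$\cdots\to H^{j+1}\to H^j_{S^1}\stackrel{u}{\to}H^{j+2}_{S^1}\to H^{j+2}\to\cdots .$$
By the Leray--Hirsch theorem, $H^*_{\Z_p}=H^*_{S^1}\oplus\theta H^*_{S^1}$, where $\theta$ generates $H^1(B\Z_p)$. This and the localization theorem for $\Z_p$ give (iii). \hb

\section{The case of hyperbolic closed characteristics}

In this section all closed characteristics are hyperbolic. Fix a prime $p>n$, and put
$$j=\left\{\begin{array}{ll}p,&\mbox{if $n$ is even},\\ 2p,&\mbox{if $n$ is odd}.\end{array}\right.$$
Then $j=n+1+2b$ for an integer $b$ with $0\le b<p$, and
\begin{equation}\label{small}
j/p<n .
\end{equation}
Put $k=[b/n]+1$. Choose $T>\pi\rho^2k$ such that $(\pi\rho^2k,T]$ contains no period, and choose $N$ admissible for $T$. We show in three steps that some closed characteristic of period $<T$ has index $j$ and multiplicity prime to $p$.

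\smallskip
{\bf Step 1.} {\it Sorting the handles by index}

All critical orbits of $\Theta$ are non-degenerate. We apply Lemma 3.2 and equivariant Morse theory \cite{Was}. Up to $S^1$-homotopy equivalence relative to $A$, the set $X_T$ is obtained from $A$ by successively attaching handles
$$h_y=S^1\times_{\Z_m}D(V_y).$$
There is one handle for each closed characteristic $y$ of period $<T$. Here $m$ is the multiplicity of $y$, and $D(V_y)$ is the unit disk in its negative space.

Put $d_q=n(2[N/q]+1)$. If $q$ divides $m$, then (\ref{lin}), (\ref{ind}) and (\ref{fix}) give
\begin{equation}\label{dimV}
\dim V_y^{\Z_q}=d_q-1+\mu(y)/q .
\end{equation}
If $q$ does not divide $m$, then $h_y$ contains no $\Z_q$-fixed point.

\medskip
{\bf Lemma 6.1.} {\it Suppose $h_y$ is attached to an $S^1$-space $Y'$, and $h_{y'}$ is attached to $Y'\cup h_y$. If $\mu(y')\le\mu(y)$, then the attaching map of $h_{y'}$ is equivariantly homotopic to a map into $Y'$.}

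{\bf Proof.} Let $m'$ be the multiplicity of $y'$. The domain of the attaching map is $S^1\times_{\Z_{m'}}S(V_{y'})$. It is an $S^1$-CW complex with cells $(S^1/\Z_q)\times D^l$, where $q$ divides $m'$ and $l<\dim V_{y'}^{\Z_q}$. An equivariant map on such a cell is the same as an ordinary map $D^l\to(Y'\cup h_y)^{\Z_q}$.

Either $(Y'\cup h_y)^{\Z_q}=(Y')^{\Z_q}$, or it arises from $(Y')^{\Z_q}$ by attaching cells of dimension at least $\dim V_y^{\Z_q}$. By (\ref{dimV}), this dimension is at least $\dim V_{y'}^{\Z_q}>l$. So the map can be pushed into $Y'$ cell by cell. \hb
\medskip

Repeated use of Lemma 6.1 replaces $X_T$, relative to $A$, by an $S^1$-homotopy equivalent complex $Y$ with a filtration
$$A\subset\cdots\subset Y_{e-1}\subset Y_e\subset\cdots\subset Y\qquad(e\in\Z).$$
Here $Y_e$ arises from $Y_{e-1}$ by attaching all handles with $\mu(y)=e$ simultaneously. By the Thom isomorphism,
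\begin{equation}\label{gr}
H^*_{S^1}(Y_e,Y_{e-1})=\bigoplus_{\mu(y)=e}H^{*-e}(B\Z_{m(y)};{\cal O}_y),
\end{equation}
where ${\cal O}_y$ is $\F_p$ twisted by the orientation character of $V_y$. If $p$ divides $m(y)$, then the summand of $y$ is zero or free of rank two. In ordinary cohomology, $H^*(Y_e,Y_{e-1})$ is supported in the degrees $e$ and $e+1$.

\smallskip
{\bf Step 2.} {\it A torsion class of degree $j$}

The sphere $A$ has degree $n$ in our convention. Its reduced Borel cohomology is free on a Thom class $\sigma$ of this degree. Let
$$\eta=\delta\sigma\in H^{n+1}_{S^1}(Y,A),$$
where $\delta$ is the connecting homomorphism.

\medskip
{\bf Lemma 6.2.} {\it The restriction $\xi\in H^j_{S^1}(Y_j,A)$ of $u^b\eta$ is a non-zero torsion class.}

{\bf Proof.} By Lemma 3.2 we have $A\subset S(\E_{[-N,k]})\subset X_T$. The reduced Borel cohomology of the middle sphere vanishes below degree $n+2nk$, and $n+2nk>n+2b$. So $u^b\sigma$ does not extend over $X_T$, which means that $u^b\eta\ne0$. By (\ref{gr}) we have $H^j_{S^1}(Y,Y_j)=0$. Hence $\xi\ne0$.

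Now we pass to $\Z_p$-fixed points and count true dimensions. The set $A^{\Z_p}$ is a sphere of dimension $d_p+n-1$. By (\ref{dimV}), $Y_j^{\Z_p}$ arises from it by attaching cells of dimension at most $d_p+j/p$. By (\ref{small}), this is less than $d_p+n$. So the connecting homomorphism
$$\tilde H^*(A^{\Z_p})\to H^{*+1}(Y_j^{\Z_p},A^{\Z_p})$$
vanishes, and it still vanishes after tensoring with $H^*(B\Z_p)$. Thus $\eta=\delta\sigma$ restricts to zero in $H^*_{\Z_p}(Y_j^{\Z_p},A^{\Z_p})$. By Lemma 5.1(iii), the restriction of $\eta$ to $(Y_j,A)$ is torsion, and so is $\xi$. \hb

\smallskip
{\bf Step 3.} {\it The exact sequence of the triple $(Y_j,Y_{j-1},A)$}

We have $H^e(Y_{j-1},A)=0$ for $e>j$. By Lemma 5.1(i), multiplication by $u$ on $H^e_{S^1}(Y_{j-1},A)$ is therefore injective for $e\ge j$. It is surjective onto $H^{e+2}_{S^1}(Y_{j-1},A)$ for $e\ge j-1$. Consider
$$H^{*-1}_{S^1}(Y_{j-1},A)\stackrel{\delta}{\to}H^*_{S^1}(Y_j,Y_{j-1})\to H^*_{S^1}(Y_j,A)\to H^*_{S^1}(Y_{j-1},A).$$
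Choose $K$ with $u^K\xi=0$. By the injectivity of $u$, the class $\xi$ restricts to zero on $(Y_{j-1},A)$. So it is the image of some $\zeta\in H^j_{S^1}(Y_j,Y_{j-1})$, and $u^K\zeta=\delta w$ for some $w$. By the surjectivity of $u$, we can write $w=u^Kw_0$.

The class $\zeta-\delta w_0$ is then torsion. It is non-zero, because it maps to $\xi$. By (\ref{gr}), there is a closed characteristic $y$ of period $<T$ with $\mu(y)=j$ whose multiplicity is not divisible by $p$.

\medskip
{\bf Proof of Theorem 1.1.} Write this closed characteristic as $y=x^m$ with $x$ prime. By (\ref{lin}) we have $m\,\mu(x)=j\in\{p,2p\}$. Since $p$ does not divide $m$, it follows that $\mu(x)\in\{p,2p\}$. The action of $x$ is at most $\pi\rho^2k\le\pi\rho^2(p/n+1)$.

Different primes $p$ give different indices, and hence different orbits. The growth estimate now follows from the prime number theorem. \hb

\section{The case of a non-positive mean index}

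We prove Theorem 1.2 by contradiction, and so we assume:

\smallskip
{\bf (F)} {\it There are only finitely many prime closed characteristics, with periods $\tau_1,\dots,\tau_r$. Some visible closed characteristic $y$ has $\Delta(y)\le0$.}
\smallskip

For regular $t$ and an odd prime $p$, put
$$b_p(t)=\dim\tilde H^*(X_t;\F_p),\qquad M_t=\tilde H^*_{S^1}(X_t;\F_p).$$
By Lemma 3.1, $b_p(t)$ does not depend on $N$. It is constant on each interval of regular values.

\smallskip
{\bf Step 1.} {\it A bound which is independent of $p$}

By (F) and Proposition 4.2(iii), the critical modules with period in an interval of length $C_0+1$ have bounded total dimension. The bound depends neither on the interval nor on $p$.

If $t>C_0+1$, choose a regular $t_1\in(t-C_0-1,t-C_0]$. By Lemma 3.3, $\tilde H^*(X_t)$ is a quotient of $H^*(X_t,X_{t_1})$. If $t\le C_0+1$, we compare $X_t$ with $A$ by Lemma 3.2. In both cases, Proposition 4.2(i) gives an integer $B$ such that
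\begin{equation}\label{B}
b_p(t)\le B\qquad\mbox{for all regular $t$ and all $p$.}
\end{equation}

{\bf Step 2.} {\it Additivity on a long interval}

Put $c=(1+r+\sum_i1/\tau_i)^{-1}$.

\medskip
{\bf Proposition 7.1.} {\it For every odd prime $p$ there is a bounded open interval $J\subset(0,\infty)$ of length at least $cp$ with the following properties.

(i) For every regular $t\in J$, the module $M_t$ is free of rank at most $B$.

(ii) For regular $t<t'$ in $J$, there is a short exact sequence
\begin{equation}\label{add}
0\to M_{t'}\to M_t\to H^{*+1}_{S^1}(X_{t'},X_t)\to0 .
\end{equation}
Here $N$ is any integer admissible for $\sup J$.}

{\bf Proof.} If $t$ is regular, then so is $t/p$. By (\ref{fix}) and Lemma 5.1, $M_t$ has rank $b_p(t/p)$, and
\begin{equation}\label{smith}
b_p(t)=b_p(t/p)+2e(t),
\end{equation}
where $e(t)$ is the number of cyclic torsion summands of $M_t$.

By (\ref{B}), the function $b_p$ attains its maximum on some open interval $I$ of regular values. Let $s\ge1$, and let $t\in p^sI$ be regular. Applying (\ref{smith}) $s$ times shows that $b_p(t)$ and $b_p(t/p)$ are both maximal. So $e(t)=0$, which gives (i) on all of $p^sI$.

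For large $s$, the interval $p^sI$ contains an interval of length $p$. The latter contains at most $r+\sum_i1/\tau_i$ points of $p\S$. So it has an open subinterval $J$ of length at least $cp$ which is disjoint from $p\S$.

If $t<t'$ lie in $J$, then $[t/p,t'/p]$ contains no period. By (\ref{fix}), the inclusion $X_t\subset X_{t'}$ is then a homotopy equivalence on $\Z_p$-fixed points. By Lemma 5.1(iii), $H^*_{S^1}(X_{t'},X_t)$ is a torsion module. Its map to the free module $M_{t'}$ must vanish. So the long exact sequence of the pair breaks up into (\ref{add}). \hb

\smallskip
{\bf Step 3.} {\it The surplus created by the iterates of $y$}

Take $D$ from Proposition 4.2(iv). If $\Delta(y)<0$, replace $D$ by a multiple with $D\Delta(y)\le-2n$. The periods of the iterates $y^l$ with $l\equiv1\pmod D$ form an arithmetic progression which does not depend on $p$. Since $B$ and $c$ do not depend on $p$ either, we can choose $p$ so large that $J$ contains $2n(B+1)$ terms of this progression.

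Let $j(l)$ be the lowest degree in which $C^*(y^l;\F_p)$ is non-zero. By Proposition 4.2(ii),
$$l\Delta(y)-n+1\le j(l)\le l\Delta(y)+n .$$
If $\Delta(y)<0$, then $j(l)$ decreases along the progression. If $\Delta(y)=0$, then $j(l)$ takes at most $2n$ values. In either case we find iterates of $y$ with periods $\kappa_0<\kappa_1<\dots<\kappa_B$ in $J$ whose lowest degrees satisfy
$$j_0\ge j_1\ge\dots\ge j_B .$$

For regular $t\in J$ put
$$\beta(j,t)=\dim M_t^{j-1}+\dim M_t^{j-2}.$$
Since $M_t$ is free, $\beta(j,t)$ is the number of elements of degree $<j$ in a homogeneous basis of $M_t$. So $0\le\beta\le B$, and $\beta$ is non-decreasing in $j$. By (\ref{add}), it is non-increasing in $t$.

Let $\epsilon>0$ be small. By Proposition 4.2(i) and Lemma 5.1(i),
$$H^{j_s}_{S^1}(X_{\kappa_s+\epsilon},X_{\kappa_s-\epsilon})\neq0\qquad\mbox{for }0\le s\le B .$$
So (\ref{add}) gives
\begin{equation}\label{drop}
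\beta(j_s,\kappa_s+\epsilon)<\beta(j_s,\kappa_s-\epsilon)\qquad\mbox{for }0\le s\le B,
\end{equation}
while the two monotonicity properties give
\begin{equation}\label{link}
\beta(j_{s+1},\kappa_{s+1}-\epsilon)\le\beta(j_s,\kappa_s+\epsilon)\qquad\mbox{for }0\le s<B .
\end{equation}

{\bf Proof of Theorem 1.2.} Under (F), the inequalities (\ref{drop}) and (\ref{link}) yield
$$0\le\beta(j_B,\kappa_B+\epsilon)\le\beta(j_0,\kappa_0-\epsilon)-(B+1)\le-1 .$$
So (F) is impossible. \hb

\medskip
{\bf Proof of Corollary 1.3.} We may assume that there are finitely many prime closed characteristics. Each of them is non-degenerate and has a free critical orbit, so it is visible. By Theorem 1.2 all mean indices are positive, and the result of \cite{DLLW} quoted in Sect. 1 applies. \hb

\end{document}
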